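\documentclass[parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ure}{\mathrm{e}}
\newcommand{\ub}{\bar u}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\title{Existence and stability of granulomas in a chemotaxis model for tuberculosis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setkomafont{title}{\normalfont\Large}
\maketitle

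\KOMAoptions{abstract=true}
\begin{abstract}
\noindent
The system
\begin{align*}
  \begin{cases}
    u_t = D_u \Delta u - \chi_u \nabla \cdot (u \nabla v) - \gamma_u uv - \delta_u u + \beta_u, \\
    v_t = D_v \Delta v + \rho_v v - \gamma_v uv + \mu_v w,\\
    w_t = D_w \Delta w + \gamma_w uv - \alpha_w wz - \mu_w w,\\
    z_t = D_z \Delta z - \chi_z \nabla \cdot (z \nabla w) + \alpha_z f(w)z - \delta_z z
  \end{cases}
\end{align*}
was proposed as a description of tuberculosis granulomas. We prove that in two and three dimensions it does support them. If $\mu_v\gamma_w<\gamma_v\mu_w$, then for an open set of $(\rho_v,D_z,\alpha_z,\delta_z)$ there is a spherical, exponentially localized and nonlinearly stable steady state, with a core of bacteria and infected macrophages inside a cuff of lymphocytes. For the same parameters, every homogeneous infected equilibrium is unstable. If $\mu_v\gamma_w\ge\gamma_v\mu_w$, no such localized state exists.\\[2pt]
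In sufficiently large dilates of any smooth bounded domain, any prescribed number of granulomas persists for all time. In large balls, a single granuloma at the centre is an exponentially stable steady state of the Neumann problem.
\\[5pt]
\textbf{Mathematics Subject Classification (MSC 2020):} 35B36 (primary), 35B35, 35B25, 35K57, 92C17, 92C50 (secondary)
\end{abstract}

\section{Introduction}
Most infections with \textit{Mycobacterium tuberculosis} neither cause disease nor are known to be cleared, and nearly one person in four is estimated to carry a latent one \cite{HD}. The bacteria then survive in granulomas. These are small, nearly spherical lesions in which bacteria and infected macrophages are surrounded by lymphocytes, and they both confine and shelter the pathogen \cite{ES,Ram}. A spatial model of the infection should be able to explain why such a lesion neither dissolves nor spreads.

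Feng \cite{Feng} describes the densities of healthy macrophages ($u$), bacteria ($v$), infected macrophages ($w$) and lymphocytes ($z$) by
\begin{align}\label{P}
  \begin{cases}
    u_t = D_u \Delta u - \chi_u \nabla \cdot (u \nabla v) - \gamma_u uv - \delta_u u + \beta_u, \\
    v_t = D_v \Delta v + \rho_v v - \gamma_v uv + \mu_v w,\\
    w_t = D_w \Delta w + \gamma_w uv - \alpha_w wz - \mu_w w,\\
    z_t = D_z \Delta z - \chi_z \nabla \cdot (z \nabla w) + \alpha_z f(w)z - \delta_z z.
  \end{cases}
\end{align}
Macrophages follow the bacteria and become infected by engulfing them. Infected macrophages release new bacteria, and they attract and activate the lymphocytes which kill them. We pose \eqref{P} in $\R^n$, or in a bounded domain with homogeneous Neumann conditions. Throughout, $n\in\{2,3\}$, all seventeen coefficients are positive, and
\begin{equation}\label{f}
  f\in C^\infty(\R),\qquad f'(w)>0\ \text{ and }\ 0\le f(w)\le w\quad\text{for all } w\ge0.
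\end{equation}
This covers the usual choices $f(w)=w$ and $f(w)=\frac w{1+w}$ for $w\ge0$. We write
\[
  \ub=\frac{\beta_u}{\delta_u},\qquad E_0=(\ub,0,0,0),\qquad
  \gamma=\gamma_v-\frac{\mu_v\gamma_w}{\mu_w},\qquad
  \mathcal R_0=1+\frac{\rho_v-\gamma\ub}{\gamma_v\ub}.
\]
Here $E_0$ is the infection-free state and $\mathcal R_0$ is the reproduction number.

The equilibria of the associated ODE system were analysed in \cite{Feng}, where \eqref{P} was also simulated. Fuest, Lankeit and Mizukami \cite{FLM} constructed global solutions, classical for $n=2$ and weak for $n=3$. Mizukami and Tanaka \cite{MT} showed, for normalized coefficients, that small infections are cleared if $\mathcal R_0<1$. For the chemotaxis--consumption system underlying \cite{FLM}, global regularity has since been obtained in every dimension \cite{SWY}. None of these theorems produces a granuloma, and to our knowledge no nonconstant steady state of \eqref{P} has been constructed. Results on patterns concern other models. Friedman and Lam \cite{FL} study spherical steady states and their linear stability in a free boundary problem, where the lesion is given as the domain, and \cite{Tur} treats Turing instability of homogeneous endemic states.

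The purpose of this article is to prove that \eqref{P} has stable granulomas, in the following sense.

\begin{df}
A \emph{granuloma} is a positive, radially symmetric, classical steady state $G$ of \eqref{P} in $\R^n$ with $G(x)\to E_0$ as $|x|\to\infty$. It is \emph{stable} if there is $K>0$ with the following property. For all nonnegative initial data $\mathbf u_0\in C_b^2(\R^n;\R^4)$ with $\|\mathbf u_0-G\|_\infty\le\frac1K$, the solution $\mathbf u=(u,v,w,z)$ is global and, for some $x_\infty\in\R^n$,
\[
  |x_\infty|+\ure^{t/K}\|\mathbf u(\cdot,t)-G(\cdot-x_\infty)\|_\infty\le K\|\mathbf u_0-G\|_\infty\qquad\text{for all }t\ge0.
\]
\end{df}

\begin{thm}\label{T1}
Let $n\in\{2,3\}$, assume \eqref{f}, and fix arbitrary positive values of all coefficients other than $\rho_v,D_z,\alpha_z,\delta_z$.
\begin{enumerate}[(i)]
\item If $\mu_v\gamma_w\ge\gamma_v\mu_w$, there is no granuloma for any choice of these four coefficients.
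\item If $\mu_v\gamma_w<\gamma_v\mu_w$, there is a nonempty open set $\mathcal P\subset(0,\infty)^4$ such that \eqref{P} has a stable granuloma $G=(u,v,w,z)$ whenever $(\rho_v,D_z,\alpha_z,\delta_z)\in\mathcal P$. It satisfies $u(0)<\ub$, and both $G-E_0$ and $\frac{v+w}z$ decay exponentially as $|x|\to\infty$. For these coefficients $\mathcal R_0<1$, and every nonnegative constant steady state other than $E_0$ is linearly unstable.
\end{enumerate}
\end{thm}

Thus a stable latent infection exists in a regime in which the well-mixed model has no stable infected equilibrium. In bounded domains, arbitrarily many granulomas can coexist forever. For $\xi=(\xi_1,\dots,\xi_k)$ we put $G_\xi=E_0+\sum_i(G(\cdot-\xi_i)-E_0)$, and we let $\operatorname{sep}\xi$ be the smallest distance of the $\xi_i$ from each other and from the boundary.

\begin{thm}\label{T2}
Let the coefficients and $G$ be as in Theorem~\ref{T1}(ii), let $\Omega\subset\R^n$ be a smooth bounded domain, and let $k\in\mathbb N$ and $q>n$. Then there is $K>1$ such that the following holds for all $R\ge K$. Suppose that $\xi^0\in(R\Omega)^k$ satisfies $\operatorname{sep}\xi^0\ge K\ln R$, and that $\mathbf u_0\in C^0\times W^{1,q}\times W^{1,q}\times C^0$ is nonnegative on $\overline{R\Omega}$ with $\|\mathbf u_0-G_{\xi^0}\|_\infty\le\frac1K$. Then the Neumann problem for \eqref{P} in $R\Omega$ has a global bounded classical solution, and there is $\xi\in C^1([0,\infty);(R\Omega)^k)$ such that for all $t\ge0$,
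\[
  \operatorname{sep}\xi(t)\ge\frac{\ln R}K,\qquad
  \|\mathbf u(\cdot,t)-G_{\xi(t)}\|_\infty\le K\Big(\ure^{-t/K}\|\mathbf u_0-G_{\xi^0}\|_\infty+R^{-1/5}\Big).
\]
\end{thm}

Dilating $\Omega$ is equivalent to multiplying all diffusion and taxis coefficients by $R^{-2}$. In balls we also obtain a stationary granuloma.

\begin{thm}\label{T3}
Let the coefficients and $G$ be as in Theorem~\ref{T1}(ii). For all large $R$, the Neumann problem for \eqref{P} in $B_R(0)$ has a positive radial steady state $G_R$, with $\|G_R-G\|_\infty\to0$ as $R\to\infty$. It is exponentially asymptotically stable with respect to all perturbations, radial or not, that are small in $L^\infty$.
\end{thm}

The set $\mathcal P$ comes from an asymptotic regime, see \eqref{param} and Definition~\ref{adm}: $\mathcal R_0$ is slightly below $1$, and the lymphocytes move and react fast. The sensitivities $\chi_u,\chi_z$ are arbitrary but fixed. We do not determine the full basin of attraction of $G$, nor the final positions in Theorem~\ref{T2}.

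\paragraph{Challenges compared to spikes in activator--inhibitor systems.}
Near $\mathcal R_0=1$, the first three equations reduce, after rescaling, to
\[
  (1+m)A_t=\Delta A-A+A^2-AZ
\]
with a constant $m>0$, where $Z$ represents the lymphocytes. The term $A^2$ arises because bacteria use up the macrophages around them and so create their own niche. In particular, the localization is not a chemotactic aggregation. For $Z=0$, this equation has a ground state $Q$ with one unstable direction. Fast lymphocytes remove that direction: they grow or decay until the principal eigenvalue of their own equation vanishes, and this constrains $A$. The result is a nonlocal eigenvalue problem of the kind introduced for the Gierer--Meinhardt system by Wei \cite{Wei}; see also \cite{WW}. We choose parameters for which it is nearly self-adjoint (Lemma~\ref{L:nlep}).

Unlike the inhibitor in that system, however, the lymphocytes have no self-limitation. Their feedback is of integral type and can generate fast oscillations, which the limit problem does not see. These turn out to be damped by the small lag between $w$ and $v$, which the reduction has discarded. We therefore study the full linearization, and exclude large unstable eigenvalues by a positive-realness argument in the spirit of high-gain control (Lemma~\ref{L:large}).

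In bounded domains, the fate of the granulomas is decided by exponentially weak interactions. The theory of such interactions goes back to \cite{Ei,EMN,ZM}, and we use its idea that the slowest tail determines the motion. Here this tail is the lymphocyte cuff, and its effect is repulsive (Lemma~\ref{L:rep}). To handle cross-diffusion and curved boundaries, we derive all nonlinear estimates from a single Liouville theorem (Lemma~\ref{L:Liou}) by compactness, as is common in gluing constructions \cite{dPFM}.

\section{Preliminaries}
Integrals without a domain are taken over $\R^n$. Let $Q$ be the positive radial solution of $\Delta Q-Q+Q^2=0$ in $H^1(\R^n)$. It is strictly decreasing in $|x|$ and decays exponentially together with its derivatives. The operator $L=\Delta-1+2Q$ has exactly one positive eigenvalue, which is simple, and $\ker L=\operatorname{span}\{\partial_jQ\}$; see \cite{Kwong,Wein,CGNT}. For $\mu\in(0,1]$, let
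\[
  \alpha(\mu)=\min_{0\ne\varphi\in H^1}\frac{\int|\nabla\varphi|^2+\mu^2\int\varphi^2}{\int Q\varphi^2},
\]
and let $\Phi_\mu$ be the positive minimizer with $\|\Phi_\mu\|_2=\|Q\|_2$. It is radial and spans the kernel of the nonnegative operator $-\Delta+\mu^2-\alpha(\mu)Q$. We have $\alpha(1)=1$ and $\Phi_1=Q$, and $\Phi_\mu\to Q$ in $H^2$ as $\mu\nearrow1$. For $\mu<1$, the numerator exceeds $\mu^2\|\varphi\|_{H^1}^2\ge\mu^2\int Q\varphi^2$, so that $\alpha(\mu)>\mu^2$.

\begin{lem}\label{L:nlep}
There is $\mu_0\in(0,1)$ such that $\Phi=\Phi_{\mu_0}$ has the following property. If $\re\lambda\ge0$ and $(\varphi,s,c)\in H^2\times\C\times\C^n$ satisfies
\[
  \lambda\varphi=L\varphi-sQ\Phi+c\cdot\nabla Q,\qquad\int\Phi^2\varphi=0,\qquad\int\varphi\nabla Q=0,
\]
then $(\varphi,s,c)=0$.
\end{lem}
\begin{proof}
Let $\mathfrak q(\varphi)=-\int\bar\varphi L\varphi$. As $LQ=Q^2$, we have $\mathfrak q(Q)<0$, and $\{\int Q^2\varphi=0\}$ is the $\mathfrak q$-orthogonal complement of $Q$. Since $\mathfrak q$ has Morse index one, it is nonnegative on this hyperplane and vanishes there only on $\ker L$. Because $Q$ decays, it follows that
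\[
  \|\varphi\|_{H^1}^2\le C\mathfrak q(\varphi)+C\Big|\int Q^2\varphi\Big|^2\qquad\text{whenever }\int\varphi\nabla Q=0.
\]
Testing the equation with $\Phi^2$ gives $|s|\le C\|\varphi\|_2$, uniformly for $\mu_0$ near $1$. Testing it with $\bar\varphi$ gives $\mathfrak q(\varphi)\le|s|\,|\int(Q-\Phi)\Phi\bar\varphi|$. Since also $\int Q^2\varphi=\int(Q^2-\Phi^2)\varphi$, we arrive at $\|\varphi\|_{H^1}^2\le C\|Q-\Phi\|_\infty\|\varphi\|_2^2$. For $\mu_0$ near $1$ this forces $\varphi=0$, and hence $s=0$ and $c=0$.
\end{proof}

We fix this $\mu_0$ and put
\[
  \alpha_0=\alpha(\mu_0)>\mu_0^2,\qquad H=-\Delta+\mu_0^2-\alpha_0Q,\qquad\sigma=\frac{1+\mu_0}2\in(\mu_0,1).
\]
The two negative assertions of Theorem~\ref{T1} are elementary. Both use the following combination of the second and third equation, valid for steady states:
\begin{equation}\label{comb}
  \Delta\Big(D_vv+\frac{\mu_v}{\mu_w}D_ww\Big)+(\rho_v-\gamma u)v=\frac{\mu_v\alpha_w}{\mu_w}wz.
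\end{equation}

\begin{lem}\label{L:non}
If a granuloma exists, then $\rho_v\le\gamma\ub$. In particular, $\gamma>0$.
\end{lem}
\begin{proof}
Let $\varphi>0$ be the first Dirichlet eigenfunction of a ball $B$, with eigenvalue $\lambda_B\le1$. Then $\int_B\varphi\Delta\psi\ge-\lambda_B\int_B\varphi\psi$ for $\psi\ge0$. The second equation thus gives $\int_B\varphi w\le C\int_B\varphi v$, and \eqref{comb} yields
\[
  \int_B(\rho_v-\gamma u)\varphi v\le C\Big(\lambda_B+\sup_Bz\Big)\int_B\varphi v.
\]
Now let the radius of $B$ and its distance from the origin tend to infinity.
\end{proof}

\begin{lem}\label{L:const}
Let $\rho_v<\gamma\ub$. There is exactly one constant steady state $(u_1,v_1,w_1,0)$ with $v_1>0$. If $\alpha_zf(w_1)>\delta_z$, then at every nonnegative constant steady state other than $E_0$, the Jacobian of the reaction terms has a positive eigenvalue.
\end{lem}
\begin{proof}
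A constant steady state other than $E_0$ has $v,w>0$ and $u=\frac{\beta_u}{\delta_u+\gamma_uv}$. Moreover $J(v)=-\mu_vw$, where $J(v)=\rho_vv-\frac{\gamma_v\beta_uv}{\delta_u+\gamma_uv}$ is convex. If $z=0$, then \eqref{comb} gives $u=\rho_v/\gamma$. This determines $(u_1,v_1,w_1,0)$, where $\alpha_zf(w_1)-\delta_z$ is an eigenvalue.

If $z>0$, then \eqref{comb} gives $u<u_1$, that is, $v>v_1$, while $\alpha_zf(w)=\delta_z$ gives $w<w_1$. Hence $J(v)>J(v_1)$, and $J'(v)>0$ by convexity. The determinant of the $4\times4$ Jacobian equals $-\alpha_w\alpha_zwzf'(w)(\delta_u+\gamma_uv)J'(v)<0$, so there is a positive eigenvalue.
\end{proof}

\section{A rescaled system and its radial steady states}
From now on $\gamma>0$. We set
\[
  \theta=\frac{\gamma_w\ub}{\mu_w},\qquad m=\frac{\mu_v\theta}{\mu_w},\qquad D=D_v+mD_w,\qquad c_v=\frac{D\delta_u}{\gamma\gamma_u\ub},
\]
and replace the four free coefficients by positive parameters $\eps,\tau,\alpha,\mu$ through
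\begin{equation}\label{param}
  \rho_v=\gamma\ub-D\eps,\qquad D_z=\frac D\tau,\qquad\alpha_z=\frac{\alpha D_z}{f'(0)\theta c_v},\qquad\delta_z=\mu^2\eps D_z.
\end{equation}
The substitution
\[
  (u,v,w,z)(x,t)=E_0+\eps\Big(-\frac D\gamma U,\ c_vV,\ \theta c_vW,\ \frac D{m\alpha_w}Z\Big)(\sqrt\eps\,x,D\eps t)
\]
turns \eqref{P} into
\begin{align}\label{S}
  \begin{cases}
    U_t=d_1\Delta U+\chi_1\nabla\cdot((1-\eps bU)\nabla V)+\frac{a_1}\eps(V-U)-a_1bUV,\\[2pt]
    V_t=d_2\Delta V+\frac{a_2}\eps(W-V)-V+(1+g)UV,\\[2pt]
    mW_t=d_3\Delta W+\frac{a_2}\eps(V-W)-gUV-WZ,\\[2pt]
    \tau Z_t=\Delta Z-\iota\nabla\cdot(Z\nabla W)+(\alpha f_\eps(W)-\mu^2)Z.
  \end{cases}
\end{align}
Here $f_\eps(W)=\frac{f(\eps\theta c_vW)}{\eps\theta c_vf'(0)}$ and $\iota=\frac{\chi_z\theta c_v}D\tau\eps$. The remaining constants are fixed:
\begin{gather*}
  d_1=\frac{D_u}D,\quad d_2=\frac{D_v}D,\quad d_3=1-d_2,\quad a_1=\frac{\delta_u}D,\quad a_2=\frac{\mu_v\theta}D,\\
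  b=\frac D{\gamma\ub},\quad g=\frac{\gamma_v}\gamma-1=a_2b,\quad\chi_1=\frac{\chi_u\delta_u}{D\gamma_u}.
\end{gather*}
We abbreviate \eqref{S} as $P_t=\cF(P)$, and from here on $U,V,W,Z$ denote the components of a steady state.

\begin{df}\label{adm}
Let $\eta>0$. Positive numbers $\eps,\tau,\alpha,\mu,\zeta$ and a radial steady state $\Gamma=(U,V,W,Z)$ of \eqref{S} in $\R^n$, with $Z=\zeta Y$, form an \emph{$\eta$-admissible state} if
\[
  \eps+\zeta+\frac\tau{\eps\zeta}+|\mu-\mu_0|+|\alpha-\alpha_0|+\|(U,V,W,Y)-(Q,Q,Q,\Phi)\|_{H^4}<\eta.
\]
\end{df}

By elliptic regularity, such a $\Gamma$ belongs to every $H^j$.

\begin{lem}\label{L:ex}
For every $\eta>0$ there is an $\eta$-admissible state.
\end{lem}
\begin{proof}
Take $\mu=\mu_0$ and write $V=S-d_3T$, $W=S+d_2T$. Forming suitable combinations of the second and third equation, we see that it suffices to solve
\begin{align*}
  U&=(a_1-\eps d_1\Delta)^{-1}\big[a_1V+\eps\chi_1\nabla\cdot((1-\eps bU)\nabla V)-\eps a_1bUV\big],\\
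  S&=(1-\Delta)^{-1}\big[d_3T+UV-\zeta WY\big],\\
  T&=\eps\Big(\frac{a_2}{d_2d_3}-\eps\Delta\Big)^{-1}\Big[\frac{V-(1+g)UV}{d_2}-\frac{gUV+\zeta WY}{d_3}\Big],\\
  Y&=(\mu_0^2-\Delta)^{-1}\big[\alpha f_\eps(W)Y-\iota\nabla\cdot(Y\nabla W)\big],\qquad\int(Y-\Phi)\Phi=0
\end{align*}
for radial $(U,S,T,Y)\in H^4\times H^5\times H^5\times H^4$ and $\alpha\in\R$. For fixed $a,d>0$, the Fourier symbols show that
\[
  \|\eps(a-\eps d\Delta)^{-1}\|_{H^j\to H^{j+1}}+\|a(a-\eps d\Delta)^{-1}-\mathrm{Id}\|_{H^{j+1}\to H^j}\le C\sqrt\eps.
\]
Hence the right-hand sides, and their derivatives with respect to the unknowns, extend continuously to $\eps=0$. For $\eps=\zeta=\tau=0$ the system reads
\[
  T=0,\qquad U=V,\qquad S=(1-\Delta)^{-1}[d_3T+UV],\qquad Y=\alpha(\mu_0^2-\Delta)^{-1}[WY],
\]
together with the normalization of $Y$, and $(U,S,T,Y,\alpha)=(Q,Q,0,\Phi,\alpha_0)$ is a solution. The linearization there is invertible. Indeed, $T$ and $U$ can be eliminated, $L$ is invertible on radial functions, and the equation for $(Y,\alpha)$ is uniquely solvable because $\ker H=\R\Phi$ and $\int Q\Phi^2\ne0$. The implicit function theorem gives solutions for all small $(\eps,\zeta,\tau)$, which converge to this one as $(\eps,\zeta,\tau)\to0$. We finally take $\tau$ small compared with $\eps\zeta$.
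\end{proof}

Until we fix a state in Section~\ref{S:spec}, $\eta$ is tacitly assumed to be small, and constants $C$ do not depend on the admissible state. We put
\[
  \cH\psi=-\Delta\psi+\iota\nabla\cdot(\psi\nabla W)+(\mu^2-\alpha f_\eps(W))\psi,\qquad Y^*=\ure^{-\iota W}Y.
\]
Then $\cH Y=0$, and $\cH$ is self-adjoint in $L^2(\ure^{-\iota W}dx)$. Moreover, $\ure^{-\iota W/2}\cH\ure^{\iota W/2}$ is a Schr\"odinger operator whose potential is uniformly close to that of $H$. So $0$ is the lowest eigenvalue of $\cH$, with a uniform gap above it:
\begin{equation}\label{gap}
  Y>0,\qquad\|\psi\|_{H^1}^2\le C\int\ure^{-\iota W}\bar\psi\,\cH\psi\quad\text{if }\int Y^*\psi=0.
\end{equation}
The pair $(V,W)$ will be estimated by comparison. Define the cooperative operator
\[
  \mathcal M(q,r)=\Big(d_2\Delta q+\frac{a_2}\eps(r-q)-q,\ d_3\Delta r+\frac{a_2}\eps(q-r)\Big),
\]
and let $\bk=(1,1+\eps k_0)$, where $a_2k_0=d_3\sigma^2+\frac{1-\sigma^2}2$. A direct calculation shows that
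\begin{equation}\label{super}
  h>0,\ \ \Delta h\le\sigma^2h\quad\Longrightarrow\quad\mathcal M(h\bk)\le-\frac{1-\sigma^2}4(h,h).
\end{equation}

\begin{lem}\label{L:tail}
Every admissible state satisfies $1-\eps bU>0$ and
\begin{equation}\label{tail0}
  0<V,W\le C\ure^{-\sigma|x|},\qquad|\nabla W|\le C\eps^{-1}\ure^{-\sigma|x|}.
\end{equation}
Moreover, with constants $C_j$ that may depend on the state,
\begin{equation}\label{tail}
  |D^j(U,V,W)|\le C_j\ure^{-\sigma|x|},\qquad|D^j\Gamma|\le C_jZ,\qquad\frac{\partial_{|x|}Z}Z\to-\mu\quad\text{as }|x|\to\infty.
\end{equation}
\end{lem}
\begin{proof}
The first claim holds because $U$ is bounded. We have $\mathcal M(V,W)+((1+g)UV,-gUV-ZW)=0$, which is a linear cooperative system for $(V,W)$. Outside a fixed ball, $|U|$ is so small that $\bk$ and $\ure^{-\sigma|x|}\bk$ are strict supersolutions by \eqref{super}. On that ball, $V$ and $W$ are close to $Q>0$. As $V,W\to0$ at infinity, the weak and strong maximum principles give the first part of \eqref{tail0}. The second part follows from $|\Delta W|\le C\eps^{-1}\ure^{-\sigma|x|}$.

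Interior estimates extend the decay to all derivatives of $V$ and $W$. The first equation is then a linear equation for $U$ with source $O(\ure^{-\sigma|x|})$, and its operator tends to $d_1\Delta-\frac{a_1}\eps$ at infinity. As $\frac{a_1}\eps>d_1\sigma^2$, comparison and interior estimates give the decay of $U$ and its derivatives. Finally, $y=\partial_{|x|}Z/Z$ solves $y'=\mu^2-y^2+o(1)(1+|y|)$ for large $|x|$. So $y$ tends to $\mu$ or $-\mu$, and the decay of $Z$ selects $-\mu$. The bounds $|D^j\Gamma|\le C_jZ$ follow from interior estimates and $\sigma>\mu$.
\end{proof}

\section{Spectral stability and a Liouville theorem}\label{S:spec}
Let $\cL=\cF'(\Gamma)$ and $\cL_\infty=\cF'(0)$, as operators in
\[
  X=L^2\times H^1\times H^1\times L^2\qquad\text{with domain}\qquad X_1=H^2\times H^3\times H^3\times H^2.
\]
Each differs from a diagonal matrix of Laplacians by an operator that is bounded from $H^1\times H^2\times H^2\times H^1$ to $X$. Hence both generate analytic semigroups \cite{Henry}. Their difference has decaying coefficients and is compact from $X_1$ to $X$.

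The system $\phi_t=\cL_\infty\phi$ is triangular. Its $(\phi_2,\phi_3)$-block is cooperative, and by \eqref{super} with $h=1$ it is solved by convolution with a nonnegative kernel of exponentially decaying mass. The equations for $\phi_4$ and $\phi_1$ are damped heat equations, the latter with a source depending on $\phi_2$. This has two consequences. First, $\ure^{t\cL_\infty}$ decays exponentially on $X$, so that $\lambda-\cL$ is Fredholm of index zero for $\re\lambda\ge0$. Second,
\begin{equation}\label{Liou0}
  \text{every bounded solution of }\phi_t=\cL_\infty\phi\text{ in }\R^n\times(-\infty,0)\text{ vanishes.}
\end{equation}
By even reflection, \eqref{Liou0} also holds in half-spaces with Neumann conditions.

Translation invariance gives $\cN:=\operatorname{span}\{\partial_j\Gamma\}\subset\ker\cL$. For $\re\lambda\ge0$ and $c\in\C^n$ we study
\begin{equation}\label{res}
  (\lambda-\cL)\phi=c\cdot\nabla\Gamma+\Big(0,0,\frac{F_3}m,\frac{F_4}\tau\Big),\qquad\phi=(p,q,r,\psi)\in X_1,
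\end{equation}
where $F_3,F_4$ are odd in $x_1$. Written out, this is
\begin{align}
  \lambda p&=d_1\Delta p+\chi_1\nabla\cdot\big((1-\eps bU)\nabla q-\eps bp\nabla V\big)+\tfrac{a_1}\eps(q-p)-a_1b(Uq+Vp)+c\cdot\nabla U,\label{e1}\\
  \lambda q&=d_2\Delta q+\tfrac{a_2}\eps(r-q)-q+(1+g)(Uq+Vp)+c\cdot\nabla V,\label{e2}\\
  m\lambda r&=d_3\Delta r+\tfrac{a_2}\eps(q-r)-g(Uq+Vp)-Zr-W\psi+mc\cdot\nabla W+F_3,\label{e3}\\
  \tau\lambda\psi&=-\cH\psi+\zeta\big(\alpha f_\eps'(W)Yr-\iota\nabla\cdot(Y\nabla r)+\tau c\cdot\nabla Y\big)+F_4.\label{e4}
\end{align}
We split $\psi=sY+\psi^\perp$ with $s\in\C$ and $\int Y^*\psi^\perp=0$, and we write
\begin{gather*}
  N=\|q\|_{H^1}+\|r\|_{H^1},\qquad\|F\|=\|F_3\|_2+\|F_4\|_{H^{-1}},\\
  \Xi=\frac{\alpha f_\eps'(W)YY^*-\iota\nabla\cdot(Y\nabla Y^*)}{\int YY^*}.
\end{gather*}
As $\eta\to0$, the real function $\Xi$ converges in $H^2$ to a positive multiple of $\Phi^2$.

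\begin{lem}\label{L:basic}
Every solution of \eqref{res} with $\re\lambda\ge0$ satisfies
\begin{gather}
  \frac\tau\zeta\lambda s=\int\Xi r,\qquad\qquad\|p\|_2+\|\psi^\perp\|_{H^1}\le C(N+|c|+\|F\|),\label{b1}\\
  |\lambda|N^2+\|q\|_{H^2}^2+\|r\|_{H^2}^2+\frac1\eps\|q-r\|_{H^1}^2\le C\big(N^2+|s|N+|c|^2+\|F\|^2\big).\label{b2}
\end{gather}
\end{lem}
\begin{proof}
Testing \eqref{e4} with $Y^*$ gives the identity, since the odd terms drop out. Testing it with $\ure^{-\iota W}\bar\psi^\perp$, taking real parts and using \eqref{gap} bounds $\psi^\perp$. The real part of \eqref{e1} tested with $\eps\bar p$ gives, by Young's inequality,
\[
  \eps\|\nabla p\|_2^2+\|p\|_2^2\le C\big(\|q\|_2^2+\eps\|\nabla q\|_2^2+\eps^2|c|^2\big).
\]
Next, test \eqref{e2} with $(1-\Delta)\bar q$ and \eqref{e3} with $(1-\Delta)\bar r$, and add. Then
\[
  \lambda\big(\|q\|_{H^1}^2+m\|r\|_{H^1}^2\big)+d_2\|\nabla q\|_{H^1}^2+d_3\|\nabla r\|_{H^1}^2+\frac{a_2}\eps\|q-r\|_{H^1}^2
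\]
has modulus at most $C(N+|c|+\|F\|)(\|q\|_{H^2}+\|r\|_{H^2})+C|s|N$. Here we have used \eqref{b1} and integrated by parts in the term containing $sWY$. Since $|\lambda A+B|\ge\frac12(|\lambda|A+B)$ for $A,B\ge0$, Young's inequality gives \eqref{b2}.
\end{proof}

The next lemma excludes oscillatory instabilities. It is here that the smallness of $\tau/(\eps\zeta)$ is needed.

\begin{lem}\label{L:large}
There is $\Lambda>0$ such that, for all admissible states with small $\eta$, the operator $\cL$ has no eigenvalue with $\re\lambda\ge0$ and $|\lambda|>\Lambda$.
\end{lem}
\begin{proof}
Let $\phi\ne0$ solve \eqref{res} with $c=0$, $F=0$ and $|\lambda|$ large. Then \eqref{b2} gives $N\le C|s|/|\lambda|$, and $s\ne0$ by \eqref{b1}. The number $B=\int WY\Xi$ lies between two positive constants. We test \eqref{e2} and \eqref{e3} with $\Xi$ and combine the results. With $A=a_2(1+\frac1m)$, this gives
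\[
  \lambda\int(q+mr)\Xi=-sB+O(N),\qquad\Big(\lambda+\frac A\eps\Big)\int(r-q)\Xi=-\frac{sB}m+O(N).
\]
Since $(1+m)r=(q+mr)+(r-q)$ and $|\lambda+\frac A\eps|\ge|\lambda|$, the identity in \eqref{b1} becomes
\begin{equation}\label{char}
  \frac{(1+m)\tau}{B\zeta}\lambda+\frac1\lambda+\frac1{m(\lambda+A/\eps)}=O(|\lambda|^{-2}).
\end{equation}
All three terms on the left have nonnegative real part, and that of the third is at least $\frac{A}{m\eps}|\lambda+\frac A\eps|^{-2}$. Hence $|\lambda|^2\le C\eps|\lambda+\frac A\eps|^2\le C\eps|\lambda|^2+\frac C\eps$, and so $|\lambda|^2\le\frac C\eps$. Multiplying \eqref{char} by $\lambda$, we now obtain
\[
  1\le C\frac\tau{\eps\zeta}+C\sqrt\eps+\frac C{|\lambda|}.
\]
For small $\eta$, this bounds $|\lambda|$.
\end{proof}

\begin{lem}\label{L:limit}
Consider a sequence of admissible states with $\eta\to0$, and solutions of \eqref{res} with $\re\lambda\ge0$, $|\lambda|\le\Lambda$ and $\int q\nabla Q=0$. Suppose that $F_3\to F_3^0$ in $L^2$ and $F_4\to F_4^0$ in $H^{-1}$. Then $N+|s|+|c|$ is bounded, and it tends to zero if $F_3^0=F_4^0=0$. Moreover,
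\begin{equation}\label{climit}
  (1+m)c_1\int(\partial_1Q)^2\to\int(Q\psi^0-F_3^0)\,\partial_1Q,
\end{equation}
where $\psi^0\in H^1$ is determined by $H\psi^0=F_4^0$ and $\int\Phi\psi^0=0$.
\end{lem}
\begin{proof}
Assume first that $N+|s|+|c|$ is bounded. By Lemma~\ref{L:basic}, along a subsequence $\lambda,s,c$ converge, and $q,r$ converge weakly in $H^2$ to a common limit $\varphi$. Multiplying \eqref{e1} by $\eps$ shows that $p\rightharpoonup\varphi$ in $L^2$, and \eqref{e4} shows that $\psi^\perp\rightharpoonup\psi^0$. The sum of \eqref{e2} and \eqref{e3} contains no singular term. Keeping the same letters for the limits, we obtain
\[
  (1+m)\lambda\varphi=L\varphi-sQ\Phi-Q\psi^0+(1+m)c\cdot\nabla Q+F_3^0,\qquad\int\varphi\nabla Q=0.
\]
As $\tau/\zeta\to0$, \eqref{b1} also gives $\int\Phi^2\varphi=0$. Testing with $\partial_1Q$ yields \eqref{climit}.

If $F^0=0$, then Lemma~\ref{L:nlep} shows that $\varphi=0$, $s\to0$ and $c\to0$. Testing \eqref{e2} with $\bar q$ and \eqref{e3} with $\bar r$ gives
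\[
  d_2\|\nabla q\|_2^2+d_3\|\nabla r\|_2^2+\|q\|_2^2+\frac{a_2}\eps\|q-r\|_2^2\le C\big\|(|U|+V+W)(|q|+|r|)\big\|_2+C(|c|+\|F\|).
\]
The right-hand side tends to zero, because $q,r\to0$ in $L^2_{\mathrm{loc}}$ and $U,V,W\to Q$ uniformly. Thus $N\to0$. Finally, if $N+|s|+|c|$ were unbounded, dividing by it would contradict the case just treated.
\end{proof}

\begin{lem}\label{L:spec}
For small $\eta$, the operator induced by $\cL$ on $X/\cN$ generates an exponentially decaying semigroup. In particular, it is invertible.
\end{lem}
\begin{proof}
This operator is sectorial, so it suffices to show that its spectrum does not meet $\{\re\lambda\ge0\}$. By the Fredholm property, we only need to show that $(\lambda-\cL)\phi\in\cN$ implies $\phi\in\cN$. If $|\lambda|>\Lambda$, we add an element of $\cN$ to $\phi$ to achieve $c=0$, and apply Lemma~\ref{L:large}. If $|\lambda|\le\Lambda$, we add one to achieve $\int q\nabla Q=0$. Nontrivial solutions for arbitrarily small $\eta$ could then be normalized by $N+|s|+|c|=1$, thanks to \eqref{b1}. This contradicts Lemma~\ref{L:limit}.
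\end{proof}

We next show that a granuloma moves down the gradient of an ambient lymphocyte density. Let $\be=(0,0,0,1)$, and let $\mathfrak H$ be the set of functions $h(x)=\int_{S^{n-1}}\ure^{\mu\omega\cdot x}\,d\pi(\omega)$ with a finite complex measure $\pi$. They satisfy $\cL_\infty(h\be)=0$.

\begin{lem}\label{L:rep}
For each admissible state with small $\eta$, there is $c_\star>0$ such that for every $h\in\mathfrak H$ one can find $\phi_h\in X_1$ with
\[
  \cL(\phi_h+h\be)-c_\star\nabla h(0)\cdot\nabla\Gamma=0.
\]
\end{lem}
\begin{proof}
We have $\cL(h\be)=(0,0,F_3/m,F_4/\tau)$ with
\[
  F_3=-Wh,\qquad F_4=\alpha f_\eps(W)h-\iota\nabla\cdot(h\nabla W).
\]
This lies in $X$ by \eqref{tail}, since $\sigma>\mu$. By Lemma~\ref{L:spec}, there is a unique $c(h)\in\C^n$ for which $\cL(\phi+h\be)+c(h)\cdot\nabla\Gamma=0$ has a solution $\phi\in X_1$. It depends linearly and continuously on $\cL(h\be)$, and it is equivariant under $O(n)$. Therefore $c(\ure^{\mu\omega\cdot x})=-c_\star\mu\omega$ for some real $c_\star$, and $c(h)=-c_\star\nabla h(0)$ on $\mathfrak H$.

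To find the sign, take $h=\sinh(\mu x_1)$, normalize $\phi$ by $\int q\nabla Q=0$, and let $\eta\to0$. By \eqref{tail0} and dominated convergence, Lemma~\ref{L:limit} applies with $F_3^0=-Qh^0$ and $F_4^0=\alpha_0Qh^0$, where $h^0=\sinh(\mu_0x_1)$. The function $\psi^0$ is odd in $x_1$. It is nonnegative for $x_1>0$: testing $H\psi^0=F_4^0$ with its negative part on this half-space shows that this negative part lies in $\ker H=\R\Phi$, so it vanishes. By \eqref{climit},
\[
  -(1+m)c_\star\mu\int(\partial_1Q)^2\to\int Q(\psi^0+h^0)\,\partial_1Q<0.\qedhere
\]
\end{proof}

We now fix $\eta$ so small that all of the above holds, and that $U(0)>0$ and $\alpha f_\eps(1)>\mu^2$ for every $\eta$-admissible state. The last requirement can be met because $\alpha_0>\mu_0^2$. Let $\mathcal P$ be the set of coefficients \eqref{param} arising from $\eta$-admissible states. It is nonempty by Lemma~\ref{L:ex}.

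The set $\mathcal P$ is also open. Indeed, by Lemma~\ref{L:spec} and elliptic regularity, $\cL$ is an isomorphism between the radial subspaces of $H^4\times H^5\times H^5\times H^4$ and $X_1$. So $\Gamma$ can be continued in $(\eps,\tau,\alpha,\mu)$ by the implicit function theorem, and the strict inequality in Definition~\ref{adm} persists.

\emph{From now on one admissible state is fixed, and all constants may depend on it.} We also fix a radial $\Theta\in C_c^\infty(\R^n)$ with $\int\nabla V\otimes\nabla\Theta=\mathrm{Id}$.

\begin{lem}\label{L:Liou}
Let $h\in\mathfrak H$ and $c\in L^\infty((-\infty,0);\C^n)$. Suppose that $\phi$, $\nabla\phi_2$ and $\nabla\phi_3$ are bounded in $\R^n\times(-\infty,0)$, and that, in the sense of distributions,
\[
  \phi_t=\cL(\phi+h\be)+c(t)\cdot\nabla\Gamma,\qquad\int\phi_2(\cdot,t)\nabla\Theta=0.
\]
Then $c(t)=-c_\star\nabla h(0)$ for a.e.\ $t$. If $h=0$, then also $\phi=0$.
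\end{lem}
\begin{proof}
After adding an element of $\cN$, the function $\phi_h$ satisfies the orthogonality condition. It has the required bounds because $n\le3$. Subtracting it reduces the claim to the case $h=0$.

Interior estimates, applied alternately to $(\phi_2,\phi_3)$ and $(\phi_1,\phi_4)$, bound all spatial derivatives of $\phi$. Hence $F=(\cL-\cL_\infty)\phi+c\cdot\nabla\Gamma$ is bounded in time with values in every $H^j$. By \eqref{Liou0}, $\phi(t)=\int_{-\infty}^t\ure^{(t-t')\cL_\infty}F(t')\,dt'$, so $\phi$ is bounded in $X$. Its class in $X/\cN$ is then a bounded ancient orbit of the semigroup in Lemma~\ref{L:spec}, and thus zero. The orthogonality condition gives $\phi=0$, and then $c=0$.
\end{proof}

\section{Nonlinear stability and persistence}
We continue to work with \eqref{S}; the rescaling only changes the constants in the theorems. In a bounded domain, nonnegative data as in Theorem~\ref{T2} give rise to a unique nonnegative classical solution of \eqref{P}, which exists as long as it stays bounded \cite[Lemma~3.1]{FLM}. The same fixed point argument applies to $C_b^2$ data in $\R^n$.

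We treat two settings together. In the first, $\Omega_R=\R^n$, $k=1$ and $\Gamma_\xi=\Gamma(\cdot-\xi)$, and the quantities $\delta$ and $I$ below are zero. In the second, $\Omega_R=R\Omega$ with $R$ large, and
\[
  \delta=R^{-1/2},\qquad\ell=\frac{\ln R}{2\mu}.
\]
By \eqref{tail}, $Z(x)=\delta^{s+o(1)}$ if $|x|/\ell\to s$. Here and below, $o(\cdot)$ refers to $R\to\infty$.

Let $\varrho(x)=\dist(x,\partial\Omega_R)$. For $\varrho(x)\le3\ell$, let $x^*$ be the mirror image of $x$ in the nearest boundary point. Let $\vartheta(x)=\vartheta_0(\varrho(x)/\ell)$, with a fixed smooth $\vartheta_0\colon\R\to[0,1]$ equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$. For $\xi\in\Omega_R^k$ we define
\begin{align*}
  \Gamma_\xi(x)&=\sum_i\big(\Gamma(x-\xi_i)+\vartheta(x)\Gamma(x^*-\xi_i)\big),\\
  I(\xi)&=\sum_{i\ne j}Z(\xi_i-\xi_j)+\sum_{i,j}\vartheta(\xi_i)Z(\xi_i^*-\xi_j).
\end{align*}
Then $\partial_\nu\Gamma_\xi=0$ on $\partial\Omega_R$. Let $\Pi$ consist of the points $\xi_i$ and of those $\xi_i^*$ for which $\varrho(\xi_i)\le2\ell$, and let $\Pi_i=\Pi\setminus\{\xi_i\}$.

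\begin{lem}\label{L:geo}
Uniformly for $I(\xi)\le\delta$, the points of $\Pi$ have mutual distances at least $(1-o(1))\ell$, and $\varrho(\xi_i)\ge(\frac12-o(1))\ell$. Moreover,
\begin{gather}
  \Big\|\Gamma_\xi-\sum_{y\in\Pi}\Gamma(\cdot-y)\Big\|_{C^2(\overline{\Omega_R})}=o(\delta),\qquad\|\cF(\Gamma_\xi)\|_\infty\le C\delta,\label{g1}\\
  I(\xi)=\sum_i\sum_{y\in\Pi_i}Z(\xi_i-y)+o(\delta),\qquad\nabla_{\xi_i}I(\xi)=2\sum_{y\in\Pi_i}\nabla Z(\xi_i-y)+o(\delta).\label{g2}
\end{gather}
\end{lem}
\begin{proof}
Let $y\in\Omega_R$. We claim that, up to $o(\delta)$ in $C^2(\overline{\Omega_R})$, the function $\vartheta(x)\Gamma(x^*-y)$ equals $\Gamma(x-y^*)$ if $\varrho(y)\le2\ell$, and equals zero otherwise. Whenever they are defined, $|x^*-y|$ and $|x-y^*|$ are at least $\max\{\varrho(x)+\varrho(y),|x-y|-6\ell\}$. So all terms are at most $\delta^{2+o(1)}$, unless $\varrho(x),\varrho(y)\le2\ell$ and $|x-y|\le8\ell$. In that region $\vartheta=1$, and $x\mapsto x^*$ differs by $O(\ell^2/R)$ in $C^2$ from the reflection in the tangent plane at the boundary point nearest to $y$. As $\Gamma$ is radial, the claim follows.

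The claim gives the first part of \eqref{g1}. It also gives \eqref{g2}, where we apply it when differentiating $\vartheta(\xi_i)Z(\xi_i^*-\xi_j)$ with respect to its first argument. Next,
\[
  Z(y-y')\le C\delta\qquad\text{for distinct }y,y'\in\Pi.
\]
For two mirror points this follows from the approximate isometry just noted, and otherwise it follows from the definition of $I$. This proves the distance bounds.

Each nonlinear term in \eqref{S} contains a factor $U$, $V$, $W$ or $f_\eps(W)$, or a derivative of one. Since $\cF(\Gamma(\cdot-y))=0$, \eqref{tail} gives
\[
  |\cF(\Gamma_\xi)(x)|\le C\sum_{y\ne y'}\ure^{-\sigma|x-y|}Z(x-y')+o(\delta)\le C\sum_{y\ne y'}Z(y-y')+o(\delta)\le C\delta.
\]
In the second step we used that $|\nabla\ln Z|$ is bounded, and is at most $\sigma$ outside a ball.
\end{proof}

We decompose a solution $P$ of \eqref{S} as
\begin{equation}\label{mod}
  P=\Gamma_{\xi(t)}+\phi,\qquad\int_{\Omega_R}\phi_2\,\nabla\Theta(\cdot-\xi_i(t))=0\quad(1\le i\le k),\qquad M(t)=\|\phi(\cdot,t)\|_\infty.
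\end{equation}
The Jacobian of these conditions with respect to $\xi$ is $\mathrm{Id}+o(1)+O(M)$. Fix a small $\eta_1>0$, and call $P$ \emph{trapped} on a time interval if \eqref{mod} holds there with a $C^1$ curve $\xi$, with $M\le\eta_1$ and with $I(\xi)\le\delta$. Suppose that $\operatorname{sep}\xi^0\ge2\ell$ and that $\eta'=\|P(\cdot,0)-\Gamma_{\xi^0}\|_\infty$ is small. By the implicit function theorem, \eqref{mod} can then be achieved at $t=0$ with
\[
  |\xi(0)-\xi^0|+M(0)\le C\eta',
\]
and it can be continued as long as $P$ is trapped.

\begin{lem}\label{L:short}
Let $P$ be trapped on $[t_0,t_1]$, and put $\overline M=\delta+\sup_{[t_0,t_1]}M$. Then $|\dot\xi|\le C(M+\delta)$, and $M(t)\le C(T)(M(t_0)+\delta)$ for $t\le t_0+T$. On $\overline{\Omega_R}\times[t_0+2,t_1]$, the functions $\nabla\phi_2$, $\nabla\phi_3$ and a H\"older norm of $\phi$ are bounded by $C\overline M$. All constants are independent of $R$, $t_0$ and $t_1$.
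\end{lem}
\begin{proof}
Differentiating the conditions in \eqref{mod}, moving the Laplacian onto $\nabla\Theta$ and using \eqref{g1} gives the bound for $\dot\xi$. From
\begin{equation}\label{phi}
  \phi_t=\cF(\Gamma_\xi+\phi)-\cF(\Gamma_\xi)+\cF(\Gamma_\xi)-\dot\xi\cdot\partial_\xi\Gamma_\xi
\end{equation}
we see that each $\phi_j$ solves a Neumann heat equation with source $\nabla\cdot J_j+K_j$, where
\[
  J_2=J_3=0,\qquad J_j\cdot\nu=0,\qquad|J_j|\le C(|\phi|+|\nabla\phi_2|+|\nabla\phi_3|),\qquad|K_j|\le C(M+\delta).
\]
For $t\le1$, the Neumann heat semigroup satisfies $\|\nabla\ure^{t\Delta}\varphi\|_\infty\le Ct^{-1/2}\|\varphi\|_\infty$ and $\|\ure^{t\Delta}\nabla\cdot J\|_\infty\le Ct^{-1/2}\|J\|_\infty$; see \cite[Lemma~1.3]{Win} and \cite[Lemma~2.1]{Cao}. By scaling, these bounds are uniform in $R\ge1$. Put $M'=\delta+\sup_{[t_0,t_0+t]}M$. Duhamel's formula then gives
\[
  \|\nabla(\phi_2,\phi_3)(\cdot,t_0+t)\|_\infty\le Ct^{-1/2}M(t_0)+Ct^{1/2}M'
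\]
and, since $\int_0^t(t-s)^{-1/2}s^{-1/2}\,ds=\pi$, also $M(t_0+t)\le CM(t_0)+Ct^{1/2}M'$. Absorbing the last term for small $t$ and iterating proves the bounds for $M$ and for the gradients. The H\"older bound is the local estimate for conormal problems with bounded $J_j,K_j$ \cite[Chapter~VI]{Lieb}. It is uniform in $R$ because the boundaries $\partial\Omega_R$ are uniformly smooth.
\end{proof}

\begin{lem}\label{L:decay}
If $\eta_1$ is small and $R$ is large, there are $C,\kappa>0$, independent of $R$, such that every solution trapped on $[0,t]$ satisfies
\begin{equation}\label{decay}
  M(t)+|\dot\xi(t)|\le C\big(\ure^{-\kappa t}M(0)+\delta\big).
\end{equation}
\end{lem}
\begin{proof}
By Lemma~\ref{L:short} and iteration, it is enough to find $T$ and $K$ such that
\[
  M(t)\le\frac12\sup_{[t-T,t]}M+K\delta\qquad\text{for }t\ge T.
\]
If this were impossible, there would be $R_j\ge j$ and solutions trapped on $[t_j-j,t_j]$ for which $M_j:=\sup_{[t_j-j,t_j]}M\le\frac1j$ and $M(t_j)>\frac12M_j+j\delta_j$. In particular, $\delta_j/M_j\to0$. Choose $x_j$ with $|\phi(x_j,t_j)|\ge\frac12M_j$.

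By Lemma~\ref{L:short}, a subsequence of $\phi(x_j+\cdot,t_j+\cdot)/M_j$ converges locally uniformly to a bounded, nonzero function defined for $t\le0$, whose second and third components have bounded gradients. Also $\dot\xi/M_j$ converges weakly-$*$, and $\dot\xi\to0$. We pass to the limit in the weak form of \eqref{phi}, in which $\cF(\Gamma_\xi)/M_j$ and the quadratic remainders tend to zero.

If $x_j-\xi_i(t_j)$ is bounded for some $i$, a translate of the limit satisfies the hypotheses of Lemma~\ref{L:Liou} with $h=0$. Otherwise, $\Gamma_\xi$ and $\partial_\xi\Gamma_\xi$ tend to zero near $x_j$. The limit then solves $\phi_t=\cL_\infty\phi$ in $\R^n$, or in a half-space with Neumann conditions, and \eqref{Liou0} applies. In both cases the limit vanishes, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Part (i) is Lemma~\ref{L:non}. For part (ii), let $G$ be $\Gamma$ in the original variables. Its positivity and decay follow from \eqref{gap} and Lemma~\ref{L:tail}. The ratio $(V+W)/Z$ decays exponentially because $\sigma>\mu$, and $u(0)<\ub$ because $U(0)>0$.

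In $\R^n$ we have $\delta=0$. If $\eta'$ is small, \eqref{decay} keeps $M$ below $\eta_1/2$. The solution is therefore trapped for all time, and hence global. As $M$ and $\dot\xi$ decay exponentially, $G$ is stable.

Finally, $\mathcal R_0<1$ since $\eps>0$. In the variables of \eqref{S}, the state $(u_1,v_1,w_1,0)$ of Lemma~\ref{L:const} is $(1,\frac1{1-\eps b},1,0)$. The hypothesis of that lemma thus reads $\alpha f_\eps(1)>\mu^2$, which holds by our choice of $\eta$.
\end{proof}

In bounded domains it remains to show that the granulomas never come close to each other or to the boundary.

\begin{lem}\label{L:trap}
If $R$ is large, $\operatorname{sep}\xi^0\ge2\ell$, and $\eta'$ is below a constant independent of $R$, then $P$ is global and trapped on $[0,\infty)$.
\end{lem}
\begin{proof}
By \eqref{decay}, $M\le\eta_1/2$ as long as $P$ is trapped. So trapping can end only at a time $t^*$ with $I(\xi(t^*))=\delta$. Up to time $R^{1/4}$, \eqref{decay} gives $|\xi-\xi^0|\le1$, and hence $I\le\delta^{2+o(1)}$. Thus $t^*\ge R^{1/4}$, and
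\[
  M+|\dot\xi|\le C\delta\qquad\text{on }[t^*/2,t^*].
\]
Suppose that such a $t^*$ exists along a sequence $R\to\infty$. We pass to subsequences freely. With all points evaluated at $t^*$, define for $y\in\Pi_i$
\[
  c_{iy}=\lim\frac{Z(\xi_i-y)}\delta\ge0,\qquad\omega_{iy}=\lim\frac{\xi_i-y}{|\xi_i-y|},\qquad h_i(x)=\sum_{y\in\Pi_i}c_{iy}\ure^{-\mu\omega_{iy}\cdot x}\in\mathfrak H.
\]
By \eqref{g2}, $\sum_{i,y}c_{iy}=1$.

\emph{The velocities.} On bounded time intervals before $t^*$, the points move by only $O(\delta)$. So \eqref{tail}, Lemma~\ref{L:geo} and $\sigma>\mu$ show that, locally uniformly for $t\le0$,
\[
  \delta^{-1}\big(\Gamma_{\xi(t^*+t)}-\Gamma(\cdot-\xi_i(t^*+t))\big)(\xi_i(t^*)+\cdot)\to h_i\be\quad\text{in }C^2_{\mathrm{loc}}
\]
and $\delta^{-1}\nabla_{\xi_i}I(\xi(t^*+t))\to2\nabla h_i(0)$. By Lemma~\ref{L:short}, the function $\phi/\delta$, centred at $(\xi_i(t^*),t^*)$, converges to some bounded $\phi^i$. Also $\dot\xi_i(t^*+\cdot)/\delta$ converges weakly-$*$ to some $c^i$. Both $P$ and $\Gamma$ solve \eqref{S}, so passing to the limit in the equation for $\delta^{-1}(P-\Gamma(\cdot-\xi_i(t)))$ gives
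\[
  \phi^i_t=\cL(\phi^i+h_i\be)+c^i\cdot\nabla\Gamma.
\]
Lemma~\ref{L:Liou} yields $c^i=-c_\star\nabla h_i(0)$. Consequently,
\begin{equation}\label{drop}
  \frac{I(\xi(t^*))-I(\xi(t^*-1))}{\delta^2}\to-2c_\star\sum_i|\nabla h_i(0)|^2.
\end{equation}

\emph{Not all $\nabla h_i(0)$ vanish.} Call $i$ active if $c_{iy}>0$ for some $y$. Note that $c_{iy}>0$ implies $|\xi_i-y|/\ell\to1$. Choose an active $i_0$, and let $\mathcal A$ be the set of active $i$ with $|\xi_i-\xi_{i_0}|=O(\ell)$. Let $x_0$ be the boundary point nearest to $\xi_{i_0}$ if $\varrho(\xi_{i_0})=O(\ell)$, and let $x_0=\xi_{i_0}$ otherwise. Write $\hat y=\lim(y-x_0)/\ell$, and choose $i\in\mathcal A$ with $|\hat\xi_i|$ maximal.

Suppose that $c_{iy}>0$. If $y=\xi_j$, then $j\in\mathcal A$. If $y=\xi_j^*$, then $\varrho(\xi_i)+\varrho(\xi_j)\le(1+o(1))\ell$, so $x_0$ lies on the boundary. The boundary is asymptotically flat on the scale $\ell$. Hence $|\xi_j-\xi_i^*|=|\xi_i-\xi_j^*|+o(1)$, which again gives $j\in\mathcal A$, and $|\hat y|=|\hat\xi_j|$. In both cases $|\hat y|\le|\hat\xi_i|$, and $\omega_{iy}=\hat\xi_i-\hat y$ is a unit vector. Thus
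\[
  2\hat\xi_i\cdot\omega_{iy}=|\hat\xi_i|^2-|\hat y|^2+1\ge1,
\]
and therefore $\hat\xi_i\cdot\nabla h_i(0)=-\mu\sum_yc_{iy}\,\hat\xi_i\cdot\omega_{iy}<0$.

Now \eqref{drop} gives $I(\xi(t^*-1))>\delta$ for large $R$, although $P$ is trapped at time $t^*-1$. This contradiction proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By Lemma~\ref{L:geo}, $I(\xi)\le\delta$ implies $\operatorname{sep}\xi\ge(\frac12-o(1))\ell$. The mirror terms in $\Gamma_\xi$ are then at most $\delta^{1/2+o(1)}=R^{-1/4+o(1)}$. The claim follows from Lemma~\ref{L:trap} and \eqref{decay}.
\end{proof}

\section{Stationary granulomas in balls}
In this section $\Omega_R=B_R(0)$ and $k=1$.

\begin{lem}\label{L:ball}
For large $R$, the Neumann problem for \eqref{S} has a radial steady state $\Gamma_R=(U_R,V_R,W_R,Z_R)$ with $V_R,W_R,Z_R>0$ and $\|\Gamma_R-\Gamma\|_{C^3}\to0$. For $j\le2$ and every $\kappa\in(0,\mu)$,
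\[
  |D^j(U_R,V_R,W_R)|\le C\ure^{-\sigma|x|},\qquad|D^jZ_R|\le C_\kappa\ure^{-(\mu-\kappa)|x|}.
\]
Moreover, the second radial derivative of $Z_R$ satisfies $Z_R''(R)=\ure^{-(\mu+o(1))R}$.
\end{lem}
\begin{proof}
The solution $P$ with initial value $\Gamma_\xi|_{\xi=0}$ is radial, so $\xi\equiv0$, and $M\le C\delta$ by Lemma~\ref{L:trap} and \eqref{decay}. For $s\in(0,1]$ and $t\ge2$, the difference $P(\cdot,t+s)-P(\cdot,t)$ solves a homogeneous linear system of the form treated in Lemma~\ref{L:short}, whose coefficients tend to those of $\cL$ as $R\to\infty$. Being radial, it is orthogonal to $\nabla\Theta$. The proof of Lemma~\ref{L:decay} therefore applies to it without modulation and without the term $\delta$, and shows that it decays exponentially. So $P$ converges to a steady state $\Gamma_R$. Elliptic regularity gives $\|\Gamma_R-\Gamma\|_{C^3}\to0$, and the strong maximum principle gives positivity.

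The upper bounds follow as in Lemma~\ref{L:tail}, by comparison outside a fixed ball and local Schauder estimates. The barriers are $\ure^{-\sigma|x|}+\ure^{-\sigma(2R-|x|)}$ and the same function with $\mu-\kappa$ in place of $\sigma$; both satisfy the Neumann condition. Outside a fixed ball, $\ure^{-(\mu+\kappa)|x|}$ is a subsolution of the equation for $Z_R$, with negative normal derivative. Hence $Z_R(R)=\ure^{-(\mu+o(1))R}$. As $Z_R'(R)=0$, the equation gives $Z_R''(R)=(\mu^2+o(1))Z_R(R)$.
\end{proof}

\begin{lem}\label{L:ballspec}
For large $R$, all Neumann eigenvalues of $\cL_R=\cF'(\Gamma_R)$ have negative real part.
\end{lem}
\begin{proof}
\emph{Approximate translation modes.} We have $\cL_R\partial_j\Gamma_R=0$, but $\partial_\nu\partial_j\Gamma_R=\Gamma_R''(R)\frac{x_j}R$. For $\kappa>0$, let $h_\kappa(x)$ be the mean of $\ure^{\kappa\omega\cdot x}$ over $\omega\in S^{n-1}$. Put
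\[
  \beta=\frac{Z_R''(R)}{h_\mu''(R)}=\ure^{-(2\mu+o(1))R}>0.
\]
Let $K^j$ be the solution of $\cL_\infty K^j=0$ in $B_R(0)$ with $\partial_\nu K^j=(U_R'',V_R'',W_R'',0)(R)\frac{x_j}R$. Its fourth component vanishes. We compare its second and third components with a multiple of $h_\sigma\bk$, using \eqref{super}, and then its first component with a multiple of $h_\sigma$. Together with Schauder estimates, this gives
\[
  |K^j|+|DK^j|+|D^2K^j|\le\ure^{-(2\sigma+o(1))R}\ure^{\sigma|x|}.
\]
By Lemma~\ref{L:ball}, $\|\cL_RK^j\|_\infty=\|(\cL_R-\cL_\infty)K^j\|_\infty\le\ure^{-(\sigma+\mu+o(1))R}=o(\beta)$. The functions
\[
  \Psi_j=\partial_j\Gamma_R-\beta\,\partial_jh_\mu\,\be-K^j
\]
therefore satisfy the Neumann condition, $\|\Psi_j-\partial_j\Gamma\|_\infty\to0$, and
\begin{equation}\label{Psi}
  \cL_R\Psi_j=-\beta\cL_R(\partial_jh_\mu\,\be)+o(\beta)=O(\beta)\qquad\text{in }L^\infty.
\end{equation}

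\emph{The eigenvalues.} Suppose that $\cL_R\phi=\lambda\phi$, with $\phi\ne0$ and $\re\lambda\ge0$, along a sequence $R\to\infty$. Test the four equations with $\bar\phi_1,A\bar\phi_2,A\bar\phi_3,\bar\phi_4$, where $A$ is so large that the cross-diffusion terms can be absorbed. This shows that $\lambda$ is bounded. Write $\phi=a\cdot\Psi+\phi^\perp$ with $a\in\C^n$ and $\int\phi_2^\perp\nabla\Theta=0$, so that
\begin{equation}\label{perp}
  \lambda\phi^\perp=\cL_R\phi^\perp+a\cdot\cL_R\Psi-\lambda a\cdot\Psi.
\end{equation}
We claim that $M_R:=\|\phi^\perp\|_\infty+|\lambda||a|\le C\beta|a|$. Otherwise, we divide \eqref{perp} by $M_R$ and pass to the limit around arbitrary points, using elliptic estimates and \eqref{Psi}. After multiplication by $\ure^{\lambda t}$, the limits are bounded for $t\le0$. Lemma~\ref{L:Liou} with $h=0$ and \eqref{Liou0} then give $\lambda a/M_R\to0$ and $\phi^\perp/M_R\to0$ uniformly, which is absurd.

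In particular $a\ne0$, and we normalize $|a|=1$. Along a subsequence, $a\to a^0$, $\lambda/\beta\to\lambda^0$, and $\phi^\perp/\beta$ converges locally to a bounded function $\varphi$. By \eqref{Psi} and \eqref{perp},
\[
  \cL(\varphi+h\be)-\lambda^0a^0\cdot\nabla\Gamma=0,\qquad h=-a^0\cdot\nabla h_\mu\in\mathfrak H.
\]
Lemma~\ref{L:Liou} yields $\lambda^0a^0=c_\star\nabla h(0)=-c_\star\frac{\mu^2}na^0$. Thus $\lambda^0<0$, contradicting $\re\lambda\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $G_R$ be the state from Lemma~\ref{L:ball} in the original variables. For fixed large $R$, the operator $\cL_R$ is sectorial with compact resolvent. By Lemma~\ref{L:ballspec} its semigroup decays exponentially, so $\phi_t=\cL_R\phi$ has no nonzero bounded solution for $t\le0$. We repeat the proofs of Lemmas~\ref{L:short} and~\ref{L:decay} for $\phi=P-\Gamma_R$, with $R$ fixed, without modulation and with $\delta=0$, using this fact in place of Lemma~\ref{L:Liou}. This gives $\|\phi(\cdot,t)\|_\infty\le C_R\ure^{-\kappa_Rt}\|\phi(\cdot,0)\|_\infty$ with some $C_R,\kappa_R>0$, whenever $\|\phi(\cdot,0)\|_\infty$ is small.
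\end{proof}

\end{document}
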